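\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{maintheorem}{Theorem \ref{main}}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\PO}{P\mathcal O}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Out}{Out}

\title{A formula contracting the outer space of a free product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Guirardel and Levitt that the outer space of a free product is contractible, both in the axes topology and in the weak topology. Points of the space are viewed as tree metrics on a fixed set. The contraction is given by a closed formula, in which each distance is a maximum of finitely many linear functions, so no folding construction and no continuity estimate is needed.
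\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $G=G_1*\dots*G_p*F_k$ be a finitely generated group, written as the free product of non-trivial groups $G_i$ and a free group of rank $k$. Consider the minimal actions of $G$ on metric simplicial trees with trivial edge stabilizers, whose non-trivial vertex stabilizers are the conjugates of the $G_i$. Up to scaling, they form the outer space $\PO$ of Guirardel and Levitt \cite{GL1}, which generalizes the spaces of Culler--Vogtmann \cite{CV} and McCullough--Miller \cite{MM}. The main theorem of \cite{GL1}, from which that paper deduces finiteness properties of $\Out(G)$, is the following.

\begin{maintheorem}
If $p\ge1$ and $p+k\ge2$, then $\PO$ is contractible in the axes topology and in the weak topology.
\end{maintheorem}

Results of this kind have been proved in three ways. The original method is combinatorial Morse theory on a spine \cite{CV,MM}, streamlined for free groups by Vogtmann \cite{Vo}. A second method is surgery on spheres in a $3$-manifold, used for free groups by Hatcher \cite{Ha} and by Hensel--Osajda--Przytycki \cite{HOP}. The third is Skora's continuous folding of morphisms between trees \cite{Sk}. It is the method of \cite{GL1}, and of the extensions to deformation spaces in \cite{Cl,GL2}.

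In \cite{GL1}, a partially folded tree is defined as a quotient, and its metric as an infimum. One has to show that the infimum is attained, that the quotient is a tree, and, by a series of estimates, that it varies continuously. The weak topology requires a further lemma on factorizations of simplicial maps.

We replace this construction by a formula. All trees $T$ in outer space contain the same $G$-set $X$ of points with non-trivial stabilizer, and $T$ is determined by the metric $d$ it induces on $X$. Fix one such tree $T_0$ with no other vertices. For $x,y\in X$ and $t\in[0,\infty]$, set
\begin{equation}\label{formula}
d_t(x,y)=\max\Bigl(d(x,x_1)+d(x_1,x_2)+\dots+d(x_n,y)-2nt\Bigr),
\end{equation}
where the maximum is over all choices of $n\ge0$ distinct interior vertices $x_1,\dots,x_n$ of the path from $x$ to $y$ in $T_0$, listed in order. The term with $n=0$ is $d(x,y)$, even for $t=\infty$.

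Then $d_\infty=d$, the metric $d_0$ comes from a choice of edge lengths on $T_0$, and $d_t$ is visibly continuous in $(d,t)$. The key point is that $d_t$ is again a tree metric. Indeed, allowing one more vertex $v$ in the maximum simply truncates some of the Gromov products based at $v$. For the weak topology, we record each edge of a tree as a finite set of edges of $T_0$, and we observe that the deformation only produces subsets of these sets.

The paths $t\mapsto d_t$ are Skora's folding paths in another form (see the final remark). What is new, to our knowledge, is formula \eqref{formula} and the proof based on it. From \cite{GL1} we take the base tree $T_0$, the use of fixed points as coordinates, the observation that only finitely many edges of $T_0$ cross a given edge of $T$, and the plan of reaching the weak topology through a finiteness statement. No lemma of \cite{GL1} is used. The right-hand side of \eqref{formula} is a variant of \L ochowski's truncated variation of a path \cite{Lo}, and the encoding of a tree by the partitions that its edges define goes back to Buneman \cite{Bu}.

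Section 2 collects basic facts about trees. Section 3, which involves no group, shows that \eqref{formula} preserves tree metrics. The theorem is proved in Section 4.

\section{Trees}

A \emph{metric simplicial $G$-tree} is a simplicial tree on which $G$ acts without inversions and with finitely many orbits of edges, each orbit having a positive length. We view it as an $\R$-tree. It is \emph{minimal} if it has no proper invariant subtree. A \emph{branch point} of an $\R$-tree is a point whose complement has at least three components. The \emph{hull} of a subset is the union of all segments with endpoints in that subset.

A metric $d$ on a set $X$ is a \emph{tree metric} if $(X,d)$ embeds isometrically into an $\R$-tree. The \emph{Gromov product} based at $v\in X$ is
\[
(x|y)=\tfrac12\bigl(d(x,v)+d(v,y)-d(x,y)\bigr).
\]
It lies between $0$ and $d(v,y)$. The following characterization is classical (see \cite[\S3]{AB} or \cite[\S\S1.2, 2.4]{Ch}).

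\begin{fact}\label{fact}
Let $v$ be any point of a metric space $(X,d)$. Then $d$ is a tree metric if and only if the Gromov product based at $v$ satisfies
\begin{equation}\label{ultra}
(x|z)\ge\min\bigl((x|y),(y|z)\bigr)\qquad\text{for all }x,y,z\in X.
\end{equation}
\end{fact}

\begin{lemma}\label{extend}
Let $X$ be a subset of two $\R$-trees $(T,d)$ and $(T',d')$, with $d\le d'$ on $X\times X$. Let $U\subset T'$ be the union of the segments $[x,y]$ with $x,y\in X$ and $d(x,y)=d'(x,y)$. The identity of $X$ extends uniquely to a map $U\to T$ which is isometric on each of these segments. This map is $1$-Lipschitz.
\end{lemma}

\begin{proof}
In any $\R$-tree, let $a\in[x_1,x_2]$ and $b\in[y_1,y_2]$. Since $a$ lies on $[x_1,b]$ or on $[x_2,b]$, we have $d(a,b)=\max_i\bigl(d(x_i,b)-d(x_i,a)\bigr)$. Arguing in the same way with $b$ gives
\[
d(a,b)=\max_{i,j}\bigl(d(x_i,y_j)-d(x_i,a)-d(y_j,b)\bigr).
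\]
Now map each of the given segments of $T'$ isometrically onto the segment of $T$ with the same endpoints. By this equality, the distance between a point of one segment and a point of another does not increase. So the maps agree on overlaps, and their union is $1$-Lipschitz.
\end{proof}

The case $d=d'$ shows that an isometry between subsets of $\R$-trees extends uniquely to an isometry between their hulls. Thus a tree metric has a well-defined hull, and a group preserving the metric acts isometrically on the hull.

We also use two standard formulas for the translation length $\ell(g)=\min_a d(a,ga)$ of an isometry of an $\R$-tree (see \cite[\S1]{CM} or \cite[Chapter 3]{Ch}). For any point $x$,
\begin{equation}\label{length1}
\ell(g)=\max\bigl(0,\ d(x,g^2x)-d(x,gx)\bigr).
\end{equation}
If the fixed point sets of $g$ and $h$ are $\{x\}$ and $\{y\}$, then
\begin{equation}\label{length2}
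\ell(gh)=2d(x,y).
\end{equation}

\section{The deformation}

Let $T_0$ be a simplicial tree with vertex set $X$. Let $d$ be any metric on $X$, and define $d_t$ by \eqref{formula}. We call a sequence $(x,x_1,\dots,x_n,y)$ occurring in \eqref{formula} a \emph{chain}, and $x_1,\dots,x_n$ its \emph{stops}. Three properties can be read off the formula.

\begin{enumerate}
\item[(a)] We have $d_t\ge d=d_\infty$, and $d_t(x,y)=d(x,y)$ if $xy$ is an edge of $T_0$.
\item[(b)] The function $d_0$ is the path metric of $T_0$ in which each edge $xy$ has length $d(x,y)$. Indeed, for $t=0$ the chain stopping at every vertex is optimal, by the triangle inequality.
\item[(c)] The map $(d,t)\mapsto d_t$ is continuous, for $t\in[0,\infty]$ and the product topology on $\R^{X\times X}$. Indeed, there are finitely many chains from $x$ to $y$, and each contributes a continuous function with values in $[-\infty,\infty)$.
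\end{enumerate}

\begin{example}
Let $T_0$ be a path with vertices $x,v,y$. The hull of $d$ is a tripod, whose leg at $v$ has some length $r\ge0$. In the hull of $d_t$ this leg has length $\min(r,t)$, and the distances to $v$ are unchanged.
\end{example}

\begin{proposition}\label{key}
If $d$ is a tree metric, so is $d_t$.
\end{proposition}

\begin{proof}
We may assume $t<\infty$. For a finite set $S\subset X$, define $d^S$ by \eqref{formula}, using only chains whose stops belong to $S$. On a given finite subset of $X$, we have $d_t=d^S$ for $S$ large enough. By Fact \ref{fact}, being a tree metric is a condition on four points at a time, so it suffices to show that every $d^S$ is a tree metric. We use induction, starting from $d^\emptyset=d$.

Assume that $\delta=d^S$ is a tree metric, and let $\delta'=d^{S\cup\{v\}}$ with $v\notin S$. A chain stopping at $v$ is the concatenation of two chains with stops in $S$. Hence
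\[
\delta'(x,y)=\max\bigl(\delta(x,y),\ \delta(x,v)+\delta(v,y)-2t\bigr)
\]
if $v$ is interior to the path from $x$ to $y$ in $T_0$, and $\delta'(x,y)=\delta(x,y)$ otherwise. In particular, distances to $v$ do not change. The Gromov products of $\delta$ and $\delta'$ based at $v$ are therefore related by
\[
(x|y)'=\min\bigl((x|y),\kappa(x,y)\bigr),
\]
where $\kappa(x,y)=\infty$ if $x$ and $y$ lie in the same component of $T_0\setminus\{v\}$, and $\kappa(x,y)=t$ otherwise. Both $(\cdot|\cdot)$ and $\kappa$ satisfy \eqref{ultra}, so their minimum does too.

By Fact \ref{fact}, it remains to see that $\delta'$ is a metric. Only the triangle inequality needs checking, and it is equivalent to
\[
(x|y)'+(y|z)'\le(x|z)'+\delta(v,y).
\]
The smaller term on the left is at most $(x|z)'$ by \eqref{ultra}. The larger one is at most $\delta(v,y)$, because $(\cdot|\cdot)'\le(\cdot|\cdot)$.
\end{proof}

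\section{The outer space}

Let $G=G_1*\dots*G_p*F_k$ be as in the introduction, with $p\ge1$ and $p+k\ge2$. The factors $G_i$ are allowed to be cyclic or freely decomposable.

\subsection{Trees as metrics}

Let $\cO$ be the set of minimal metric simplicial $G$-trees, up to equivariant isometry, with trivial edge stabilizers, with exactly one orbit of vertices with stabilizer conjugate to $G_i$ for each $i$, and with all other point stabilizers trivial. The vertices of $T\in\cO$ are taken to be the branch points and the points with non-trivial stabilizer. The \emph{axes topology} is the coarsest topology for which all functions $T\mapsto\ell_T(g)$ are continuous. The space $\PO$ is the quotient of $\cO$ by scaling.\footnote{For minimal irreducible actions, the axes topology is also the equivariant Gromov--Hausdorff topology \cite{Pa}. The trees in $\cO$ are irreducible unless $G=\Z/2*\Z/2$, in which case $\PO$ is a point.}

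A non-trivial element of $G$ fixes at most one point of $T\in\cO$. Sending $gG_i$ to the point fixed by $gG_ig^{-1}$ identifies
\[
X=G/G_1\sqcup\dots\sqcup G/G_p
\]
with the set of points of $T$ with non-trivial stabilizer. Let $d_T$ be the induced metric on $X$. By minimality $T$ is the hull of $X$, so $d_T$ determines $T$. By \eqref{length1} and \eqref{length2}, each of $\ell_T$ and $d_T$ is a continuous function of the other. We may therefore view $\cO$, with the axes topology, as a subspace of $\R^{X\times X}$.

Consider the graph of groups with vertices $v_1,\dots,v_p$ carrying $G_1,\dots,G_p$, an edge from $v_1$ to each other vertex, $k$ loops at $v_1$, and trivial edge groups. Its Bass--Serre tree $T_0$ has vertex set $X$, and it belongs to $\cO$ for any choice of edge lengths. Let $L(d)=\sum d(x,y)$, where $xy$ runs over representatives of the orbits of edges of $T_0$. This linear form is continuous, and positive on $\cO$, so we identify $\PO$ with $\cO\cap\{L=1\}$.

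\subsection{Cuts and simplices}

Fix $T\in\cO$. An invariant assignment $\lambda$ of non-negative lengths to the edges of $T$ defines a function $d_\lambda(x,y)=\sum_{e\subset[x,y]}\lambda(e)$ on $X\times X$. Those with $\lambda$ positive form the \emph{cone} of $T$.

Each edge $e=[a,b]$ is singled out by four points of $X$. Choose $x_1,x_2\in X$ on the same side of $e$ as $a$, with $a\in[x_1,x_2]$. This is possible because $a$ is either in $X$ or a branch point, and every component of $T\setminus\{a\}$ meets $X$. Choose $y_1,y_2$ similarly for $b$. Then $e$ is the only edge separating $\{x_1,x_2\}$ from $\{y_1,y_2\}$, and
\begin{equation}\label{edge}
2\lambda(e)=d_\lambda(x_1,y_1)+d_\lambda(x_2,y_2)-d_\lambda(x_1,x_2)-d_\lambda(y_1,y_2).
\end{equation}

The \emph{cut} $c(e)$ is the set of edges $xy$ of $T_0$ such that $e$ separates $x$ from $y$ in $T$.

\begin{lemma}\label{cuts}
The cuts of $T$ are finite and non-empty. Two trees of $\cO$ with the same set of cuts belong to the same cone.
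\end{lemma}

\begin{proof}
Given an edge $xy$ of $T_0$, only finitely many $g\in G$ satisfy $e\subset g[x,y]$ in $T$, because $G$ acts freely on the edges of $T$. As $T_0$ has finitely many orbits of edges, $c(e)$ is finite.

The edge $e$ separates two points of $X$ if and only if the path joining them in $T_0$ contains an odd number of edges of $c(e)$. By the discussion above, cuts are therefore non-empty, and distinct edges have distinct cuts. If $T'$ has the same cuts as $T$, let $\lambda(e)$ be the length of the edge of $T'$ with cut $c(e)$. The parity rule gives $d_\lambda=d_{T'}$.
\end{proof}

The linear map $\lambda\mapsto d_\lambda$ is injective by \eqref{edge}, and the linear form $\lambda\mapsto L(d_\lambda)$ has positive coefficients because cuts are non-empty. So
\[
\Delta=\{d_\lambda:\lambda\ge0,\ L(d_\lambda)=1\}
\]
is a compact affine simplex in $\R^{X\times X}$. Its relative interior is the \emph{open simplex} of $T$, and $\Delta\cap\PO$ is the \emph{closed simplex} of $T$. A tree $d_\lambda$ in the closed simplex is obtained from $T$ by changing lengths and collapsing the edges with $\lambda(e)=0$, so its cuts are cuts of $T$.

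A subset of $\PO$ is closed in the \emph{weak topology} if it meets every closed simplex in a closed subset. Closed simplices are closed in the axes topology, since $\Delta$ is compact. It follows that the two topologies agree on any finite union of closed simplices.

\subsection{Contractibility}

Let $T\in\cO$ and $d=d_T$. By Proposition \ref{key}, $d_t$ is a tree metric. It is $G$-invariant, so its hull $T_t$ is an $\R$-tree with an isometric action of $G$.

\begin{proposition}\label{stay}
The tree $T_t$ belongs to $\cO$, and every cut of $T_t$ is contained in a cut of $T$.
\end{proposition}

\begin{proof}
For an edge $\eps=xy$ of $T_0$, let $I_\eps$ be the segment $[x,y]$ of $T_t$. The union of the $I_\eps$ over a subtree of $T_0$ is connected, so every segment of $T_t$ is covered by finitely many $I_\eps$. By (a) and Lemma \ref{extend}, the identity of $X$ extends to an equivariant $1$-Lipschitz map $f:T_t\to T$ which is isometric on each $I_\eps$. In particular, $f$ is finite-to-one on every segment. Note that $f(I_\eps)$ meets an open edge $e$ of $T$ only if $\eps\in c(e)$.

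\emph{$T_t$ is simplicial.} If $e$ is an open edge of $T$, the open set $f^{-1}(e)$ is covered by the finitely many segments $I_\eps$ with $\eps\in c(e)$. So it contains only finitely many branch points of $T_t$. Each $I_\eps$ maps injectively onto a finite edge path of $T$, hence contains only finitely many branch points and points of $X$. Taking these points as vertices makes $T_t$ a simplicial tree. Every edge lies in some $I_\eps$, so there are finitely many orbits of edges.

\emph{Stabilizers.} Suppose that $g\ne1$ fixes $a\in T_t$. Then $x=f(a)$ belongs to $X$ and is the only point of $T$ fixed by $g$. Since $g$ fixes the segment $[a,x]$ of $T_t$ pointwise, $f$ is constant on this segment, and so $a=x$. Thus $G$ acts freely on $T_t\setminus X$, as required.

\emph{Minimality.} Given $x\in X$, choose $g\ne1$ fixing $x$. For any $a\in T_t$, the midpoint of $[a,ga]$ is fixed by $g$, so it equals $x$. Every invariant subtree therefore contains $X$, and equals $T_t$.

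\emph{Cuts.} Let $e'$ be an edge of $T_t$. Its image is a non-degenerate segment, so it meets an open edge $e$ of $T$. If $\eps\in c(e')$, then $e'\subset I_\eps$, so $f(I_\eps)$ meets $e$ and $\eps\in c(e)$.
\end{proof}

\begin{theorem}\label{main}
The space $\PO$ is contractible in the axes topology and in the weak topology.
\end{theorem}

\begin{proof}
We have $L(d_t)=L(d)$ by (a). By Proposition \ref{stay}, setting $H(T,t)=T_t$ therefore defines a map
\[
H:\PO\times[0,\infty]\to\PO.
\]
By (a) and (b), $H(\cdot,\infty)$ is the identity and $H(\cdot,0)$ takes values in the open simplex of $T_0$, which is contractible in both topologies. So it suffices to show that $H$ is continuous. For the axes topology, this is (c).

For the weak topology, let $\Sigma$ be the closed simplex of a tree $T$. The cuts of $T$ are finite and fall into finitely many $G$-orbits, so their subsets also fall into finitely many orbits. By Proposition \ref{stay}, the set of cuts of any tree in $H(\Sigma\times[0,\infty])$ is a union of some of these orbits. By Lemma \ref{cuts}, $H(\Sigma\times[0,\infty])$ is then contained in a finite union of closed simplices. The two topologies agree there, so $H$ is weakly continuous on $\Sigma\times[0,\infty]$.

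Finally, the weak topology makes $\PO$ a quotient of the disjoint union of its closed simplices. The product of this quotient map with the identity of the compact interval $[0,\infty]$ is again a quotient map. Hence $H$ is weakly continuous.
\end{proof}

\begin{remark}
Here is the link with folding, which was not needed above. Let $\varphi:T_0\to T$ be the identity on $X$ and linear on edges. Apply \eqref{formula} to arbitrary points $a,b\in T_0$, with the pseudo-metric $d(\varphi(\cdot),\varphi(\cdot))$ in place of $d$. The result is $0$ exactly when $\varphi(a)=\varphi(b)$ and $\varphi([a,b])$ stays within distance $t$ of that point. Chains with at most one stop show that this condition is necessary, and the triangle inequality shows that it is sufficient. It is the identification rule by which Skora's deformation is defined in \cite[Section 3.1]{GL1}.
\end{remark}

\end{document}
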